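\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{condition}[equation]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Regular points for equations in non-divergence form]
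{Regular boundary points for elliptic equations in non-divergence form: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Kim, and Kim showed that an elliptic operator in non-divergence form has the same regular boundary points as the Laplacian if its principal coefficients have Dini mean oscillation.
We give a short proof under the same hypotheses, which allow unbounded lower-order coefficients.
Upper and lower bounds for the Green's function follow together from one explicit parametrix, and the maximum principle then identifies the regular points.
The proof needs no regularity theory for the adjoint equation, no Harnack inequality, and no Wiener test.
It also yields the solvability of the Dirichlet problem and the pointwise bound for the Green's function in regular domains.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge3$, and let $L$ be the operator
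\[
Lu=a^{ij}D_{ij}u+b^iD_iu+cu
\]
in $\bR^d$, with summation over repeated indices.
The matrix $\bA=(a^{ij})$ is symmetric and uniformly elliptic, and it has Dini mean oscillation.
The lower-order coefficients satisfy $\bb=(b^i)\in L^{p_0}_{\rm loc}$ and $0\ge c\in L^{p_0/2}_{\rm loc}$ with $p_0>d$.
The exact hypotheses are Conditions \ref{cond1} and \ref{cond2} below.

We ask at which boundary points of a bounded open set the generalized solution of $Lu=0$ attains its continuous boundary data.
Wiener \cite{Wiener} answered this question for the Laplacian.
Littman, Stampacchia, and Weinberger \cite{LSW63} showed that the answer is the same for divergence form operators with measurable coefficients; see also \cite{GW82}.
In non-divergence form it is again the same for H\"older continuous coefficients \cite{Herve} and for Dini continuous ones \cite{Krylov67}.
Continuity alone is not enough \cite{Miller}.
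In that generality there is a test that depends on the operator \cite{Bauman85}, and the Green's function need not be comparable to $\abs{x-y}^{2-d}$ \cite{Bauman84}.

Dong, Kim, and Kim \cite{DKK} proved the equivalence under the present hypotheses.
Their proof has two parts.
The first is a two-sided estimate for the Green's function.
It rests on the continuity of solutions of the adjoint equation \cite{DK17,DEK18}, on the Green's function constructed in \cite{HK20}, and on a Harnack inequality for adjoint solutions \cite{GK24}.
The second part develops potential theory for $L$ along the lines of \cite{Herve}, constructs capacitary measures, and proves a Wiener test for $L$.
Some of these ingredients now have shorter proofs.
Dong, Kim, and Lee \cite{DKL26} derive the adjoint Harnack inequality, without lower-order terms, directly from the estimates of \cite{DK17}.
Kim \cite{Kim26} gives a brief account of the Wiener test for the Laplacian.

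Here we replace both parts.
For the first, we compare the Green's function with the fundamental solution $P_y(z)$ of the constant coefficient operator whose matrix is the average of $\bA$ about $y$ \emph{at the scale $\abs{z-y}$}.
The Dini condition makes $LP_y$ integrable near $y$, with a small integral.
The error in Green's formula can then be absorbed, which gives the upper and the lower bound at once.
For the second part, we apply the Green's operator of $L$ to smoothed equilibrium measures of the \emph{Laplacian}.
The maximum principle turns the resulting functions into a criterion for regularity in which $L$ does not appear.
The only external results are the four classical ones in Section \ref{sec_classical}.

Several of the ideas have precedents.
The parametrix method is Levi's; see \cite{Miranda}.
The closest earlier argument known to us is \cite[Lemma 3.3]{DKL26}, where a parabolic parametrix built from scale-dependent averages is shown to have a small error in $L^1$.
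There the upper bound for the fundamental solution is an input, taken from earlier work, and the conclusion is an integral lower bound.
Our absorption step, which produces the upper bound, is modeled on the ``$3G$'' arguments for Schr\"odinger operators \cite{CFZ88}.
The principle that comparable Green's functions give the same regular points goes back to \cite{LSW63}; see \cite{Kanda} for Markov processes.
Our criterion is a form of the classical description of thin sets by reduced functions \cite[Chapter 7]{AG}, and its proof uses one step of the familiar contraction argument found in \cite{Wiener,GW82,Kim26}.

Section \ref{sec_main} states the results, and Section \ref{sec_pre} collects the hypotheses and the classical facts.
The Green's function estimate is proved in Section \ref{sec_green} for mollified coefficients and carried over to $L$ in Section \ref{sec_pot}.
Section \ref{sec_reg} treats regular points and the Dirichlet problem, and Section \ref{sec_dom} treats the Green's function in regular domains.

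As in \cite{DKK}, the plane is excluded; for $d=2$, see \cite{DKK2}.

\section{Main Results}\label{sec_main}

The following are the three main theorems of \cite{DKK}; only the proofs are new.
Conditions \ref{cond1} and \ref{cond2} are assumed in each.
Regular points are defined in Definition \ref{def_reg}.
A domain is called \emph{regular} if all its boundary points are regular for the Laplacian.

\begin{main}\label{thmA}
For every bounded open set $\Omega\subset\bR^d$, the operator $L$ and the Laplacian have the same regular points on $\partial\Omega$.
\end{main}

\begin{main}\label{thmB}
If $\Omega$ is a bounded regular domain and $f\in C(\partial\Omega)$, then exactly one function $u\in W^{2,p_0/2}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ satisfies $Lu=0$ in $\Omega$ and $u=f$ on $\partial\Omega$.
\end{main}

\begin{main}\label{thmC}
In a bounded regular domain $\Omega$, the operator $L$ has a unique Green's function (see Definition \ref{def_green}), and
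\[
0\le G_\Omega(x,y)\le N\abs{x-y}^{2-d}\quad\text{for all }x\ne y\text{ in }\Omega.
\]
The constant $N$ is determined by $d$, $\lambda$, $\Lambda$, $p_0$, $\omega_{\bA}$, and $\diam\Omega$.
\end{main}

\section{Preliminary}\label{sec_pre}

Fix concentric open balls with $\Omega\Subset\cB'\Subset\cB$, and put $r_0=\frac12\dist(\cB',\partial\cB)$.
For the dependence of the constant in Theorem \ref{thmC}, the balls are chosen in terms of $\Omega$, as in \cite{DKK}: we center them in $\Omega$ and give them radii $2\diam\Omega$ and $4\diam\Omega$.

\subsection{Assumptions on the coefficients}

\begin{condition}\label{cond1}
The coefficients are measurable functions on $\bR^d$.
For some $\lambda\in(0,1]$, each $\bA(x)$ is symmetric with eigenvalues in $[\lambda,\lambda^{-1}]$.
Moreover, $c\le0$, and for some $p_0>d$,
\[
\norm{\bb}_{L^{p_0}(\cB)}+\norm{c}_{L^{p_0/2}(\cB)}\le\Lambda<\infty.
\]
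\end{condition}

\begin{condition}\label{cond2}
We have $\int_0^1\omega_{\bA}(t)\,dt/t<\infty$, where
\[
\omega_{\bA}(t)=\sup_{y\in\cB}\fint_{\cB\cap B_t(y)}\abs{\bA-\bar\bA_{y,t}},\qquad
\bar\bA_{y,t}=\fint_{\cB\cap B_t(y)}\bA .
\]
\end{condition}

By the \emph{data} we mean $d$, $\lambda$, $\Lambda$, $p_0$, $\omega_{\bA}$, and the radii of the two balls.
Constants depend only on the data unless we say otherwise.
We write $\omega=\omega_{\bA}$ and $q=p_0/2$.
A \emph{smooth set} is an open subset of $\cB'$ with $C^\infty$ boundary.
Since $q>d/2$, on a smooth set $W^{2,q}$ embeds compactly into the continuous functions and into $W^{1,2q}$.
Hence $u\mapsto b^iD_iu+cu$ is compact from $W^{2,q}$ to $L^q$.

For a function or measure $h$, extended by zero, let $Ih=\abs{\,\cdot\,}^{2-d}*h$.
H\"older's inequality gives
\begin{equation}\label{holder}
\norm{Ih}_{L^\infty}\le C\rho^{2-d/q}\norm{h}_{L^q}\quad\text{if $h$ vanishes outside a ball of radius $\rho$.}
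\end{equation}
For a positive definite matrix $M$, the fundamental solution of $-\tr(MD^2)$ is
\[
F(M,\xi)=\frac{(M^{-1}\xi\cdot\xi)^{(2-d)/2}}{(d-2)\abs{\partial B_1}\sqrt{\det M}}.
\]

\subsection{Classical results}\label{sec_classical}

In (C1)--(C3), $\cD$ is a smooth set and Condition \ref{cond1} holds.

\smallskip\noindent
\textbf{(C1)} (\cite[Chapters II, III]{Miranda}.)
If the coefficients are $C^\infty$, then $L$ has a Green's function $G\ge0$ in $\cD$, and $G(x,y)\abs{x-y}^{d-2}$ is bounded.
No control of this bound is needed.
Let $Su$ denote the classical solution of $Lw=0$ in $\cD$ with $w=u$ on $\partial\cD$.
Then
\begin{equation}\label{rep}
u(x)=Su(x)-\int_{\cD}G(x,z)Lu(z)\,dz
\end{equation}
for $u\in C^2(\overline\cD)$, and by density for $u\in W^{2,q}(\cD)$.
Suppose instead that $u$ is a Levi function with pole $y\in\cD$, that is, $u\in C^2(\overline\cD\setminus\{y\})$ and
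\[
D^k_z\bigl[u(z)-F(\bA(y),z-y)\bigr]=O(\abs{z-y}^{3-d-k}),\qquad k=0,1,2.
\]
Then \eqref{rep} holds for $x\ne y$, with $Lu$ taken pointwise and with $G(x,y)$ added to the right-hand side.
This is Green's identity on $\cD$ with small balls about $x$ and $y$ removed.

\smallskip\noindent
\textbf{(C2)} (Aleksandrov's estimate, \cite[Theorem 9.1]{GT}.)
In the setting of (C1), we have $\int_{\cD}G(x,z)\abs{h(z)}\,dz\le C\norm{h}_{L^d(\cD)}$, where $C$ depends only on $d$, $\lambda$, and upper bounds for $\diam\cD$ and $\norm{\bb}_{L^d(\cD)}$.

\smallskip\noindent
\textbf{(C3)} (\cite[Theorem 9.15]{GT}.)
If $\bA$ is continuous on $\overline\cD$, then $a^{ij}D_{ij}$ is an isomorphism from $W^{2,q}(\cD)\cap W^{1,q}_0(\cD)$ onto $L^q(\cD)$.

\smallskip\noindent
\textbf{(C4)} (\cite[Chapter 5]{AG}.)
Every compact set $E\subset\bR^d$ carries a measure $\mu\ge0$, its equilibrium measure, such that $I\mu\le1$ in $\bR^d$ and $I\mu=1$ in the interior of $E$.

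\subsection{Mollified coefficients}

Fix a nonnegative $\eta\in C_c^\infty(B_1)$ with integral one.
Put $\eta_s=s^{-d}\eta(\cdot/s)$ and $\bA_s=\eta_s*\bA$.
For $k=0,1,2$, the kernel $s^k\partial_s^k\eta_s$ is supported in $B_s$ and bounded by $Cs^{-d}$, and its integral is zero if $k\ge1$.
Therefore $s^k\abs{\partial_s^k\bA_s}\le C$ everywhere.
Moreover, if $B_t(y)\subset\cB$ and $t/2\le s\le t$, then
\begin{equation}\label{moll}
\abs{\bA_s(y)-\bar\bA_{y,t}}+s\abs{\partial_s\bA_s(y)}+s^2\abs{\partial_s^2\bA_s(y)}
\le C\fint_{B_t(y)}\abs{\bA-\bar\bA_{y,t}}.
\end{equation}
In particular $\abs{\partial_s\bA_s}\le C\omega(s)/s$ on $\overline{\cB'}$ for $s\le r_0$, so $\bA_s$ converges uniformly there as $s\to0$.
After a change on a null set, $\bA$ is thus continuous on $\overline{\cB'}$.

For $n\ge1/r_0$, let $L_n$ be the operator whose coefficients are the convolutions of $\bA$, $\bb1_{\cB}$, and $c1_{\cB}$ with $\eta_{1/n}$.
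It satisfies Condition \ref{cond1} with the same constants.
Its matrix is an average of translates of $\bA$, and so it inherits the bound
\begin{equation}\label{osc}
\fint_{B_t(y)}\abs{\bA-\bar\bA_{y,t}}\le\omega(t),\qquad y\in\cB',\quad 0<t\le r_0,
\end{equation}
with the same function $\omega$.
By the embeddings above, for every smooth set $\cD$,
\begin{equation}\label{conv}
L_nu\to Lu\quad\text{in }L^q(\cD)\quad\text{whenever }u\in W^{2,q}(\cD).
\end{equation}

\section{Green's function for smooth coefficients}\label{sec_green}

In this section $L$ stands for one of the operators $L_n$, and we drop the index.
Thus the coefficients are smooth and satisfy Condition \ref{cond1} and \eqref{osc}.
No constant will depend on $n$.

\begin{theorem}\label{thm_green}
There is a constant $N\ge1$, depending only on the data, such that the Green's function of any smooth set $\cD$ satisfies
\[
N^{-1}\abs{x-y}^{2-d}-N\dist(y,\partial\cD)^{2-d}\le G(x,y)\le N\abs{x-y}^{2-d},\qquad x\ne y\text{ in }\cD.
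\]
\end{theorem}

For $y\in\cB'$, define the parametrix
\[
P_y(z)=F\bigl(\bA_{\abs{z-y}}(y),\,z-y\bigr).
\]
The map $s\mapsto\bA_s(y)$ is smooth up to $s=0$, where it equals $\bA(y)$.
Hence $P_y$ is a Levi function with pole $y$.

The matrices $\bA_s(y)$ have eigenvalues in $[\lambda,\lambda^{-1}]$, and $F$ is smooth and homogeneous of degree $2-d$ in $\xi\neq0$.
Writing $s=\abs{z-y}$ and using $s^k\abs{\partial_s^k\bA_s}\le C$, we obtain from the chain rule
\begin{gather}
C_0^{-1}s^{2-d}\le P_y(z)\le C_0s^{2-d},\qquad \abs{DP_y(z)}\le Cs^{1-d},\label{P0}\\
\abs{D^2P_y(z)-(D_\xi^2F)(\bA_s(y),z-y)}\le Cs^{-d}\bigl(s\abs{\partial_s\bA_s(y)}+s^2\abs{\partial_s^2\bA_s(y)}\bigr),\label{P2}
\end{gather}
where $C_0\ge1$. In particular,
\begin{equation}\label{crude}
\abs{LP_y(z)}\le C\bigl(s^{-d}+\abs{\bb(z)}s^{1-d}+\abs{c(z)}s^{2-d}\bigr).
\end{equation}

\begin{lemma}\label{lem_error}
For every $\epsilon>0$ there is $r\in(0,r_0/2]$, depending only on $\epsilon$ and the data, such that for all $x\ne y$ in $\cB'$,
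\[
\int_{B_r(y)}\abs{LP_y}\le\epsilon,\qquad
\int_{B_r(y)}\abs{x-z}^{2-d}\abs{LP_y(z)}\,dz\le\epsilon\abs{x-y}^{2-d}.
\]
\end{lemma}

\begin{proof}
Let $t\le r_0$, and let $z$ lie in the shell $t/2\le\abs{z-y}\le t$.
Since $\tr(MD_\xi^2F(M,\xi))=0$ for $\xi\ne0$, the estimates \eqref{P2}, \eqref{moll}, and \eqref{osc} give
\[
\abs{a^{ij}(z)D_{ij}P_y(z)}\le Ct^{-d}\bigl(\abs{\bA(z)-\bar\bA_{y,t}}+\omega(t)\bigr).
\]
By \eqref{osc}, the integral of the right-hand side over the shell is at most $C\omega(t)$.
We integrate this bound against $dt/t$ over $(0,2r)$; each point of $B_r(y)\setminus\{y\}$ is counted with weight $\log2$.
Estimating the lower-order terms by \eqref{P0} and H\"older's inequality, we find
\[
\int_{B_r(y)}\abs{LP_y}\le\kappa(r):=C\left(\int_0^{2r}\frac{\omega(t)}t\,dt+r^{1-d/p_0}\right),
\]
and $\kappa(r)\to0$ as $r\to0$.

Next, let $\rho=\abs{x-y}$ and $0<\theta<1/2$.
On $B_{\theta\rho}(x)\cap B_r(y)$ we have $\abs{z-y}\ge\rho/2$.
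By \eqref{crude}, the $L^q$ norm of $LP_y$ on this set is at most
\[
C\rho^{d/q-d}\bigl(1+\Lambda\rho^{1-d/p_0}+\Lambda\rho^{2-2d/p_0}\bigr)\le C\rho^{d/q-d}.
\]
We use \eqref{holder} on this set, and the bound $\abs{x-z}\ge\theta\rho$ on the rest of $B_r(y)$, to get
\[
\int_{B_r(y)}\abs{x-z}^{2-d}\abs{LP_y(z)}\,dz\le\bigl(C\theta^{2-d/q}+\theta^{2-d}\kappa(r)\bigr)\rho^{2-d}.
\]
It remains to choose first $\theta$ and then $r$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_green}]
By (C1),
\begin{equation}\label{levi}
G(x,y)=P_y(x)-SP_y(x)+\int_{\cD}G(x,z)LP_y(z)\,dz.
\end{equation}
The classical maximum principle gives $0\le SP_y\le C_0\dist(y,\partial\cD)^{2-d}$.
Formula \eqref{rep} with $u=1$ shows that $\int_{\cD}G(x,z)\abs{c(z)}\,dz\le1$.
Together with (C2), this yields
\begin{equation}\label{far}
\int_{\cD}G(x,z)\bigl(1+\abs{\bb(z)}+\abs{c(z)}\bigr)\,dz\le C.
\end{equation}

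Take $\epsilon=1/(4C_0^2)$, and let $r$ be given by Lemma \ref{lem_error}.
By \eqref{crude} and \eqref{far}, the part of the integral in \eqref{levi} over $\cD\setminus B_r(y)$ is bounded in absolute value by a constant $C_1$ that depends only on the data.
Put
\[
K=\sup_{x\ne y}\frac{G(x,y)}{\abs{x-y}^{2-d}+C_1},
\]
which is finite by (C1).
Lemma \ref{lem_error} controls the part of the integral over $\cD\cap B_r(y)$, and we arrive at
\begin{equation}\label{absorb}
\abs{G(x,y)-P_y(x)+SP_y(x)}\le C_1+\epsilon K\bigl(\abs{x-y}^{2-d}+C_1\bigr).
\end{equation}
Since $SP_y\ge0$, it follows that $K\le C_0+\epsilon K$, and hence $K\le2C_0$.
Then $\epsilon K\le1/(2C_0)$, and \eqref{absorb} also gives
\[
G(x,y)\ge\frac1{2C_0}\abs{x-y}^{2-d}-2C_1-C_0\dist(y,\partial\cD)^{2-d}.
\]
Both bounds follow, because $\abs{x-y}$ and $\dist(y,\partial\cD)$ are at most $\diam\cB'$.
\end{proof}

\section{Potentials and Perron's solution}\label{sec_pot}

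We return to the original operator $L$.
From now on, $N$ is the constant of Theorem \ref{thm_green}.

\subsection{The Green's operator}

\begin{lemma}[Maximum principle]\label{lem_max}
Let $\cD\subset\cB'$ be open, $0\le h\in L^q(\cD)$, and $m\ge0$.
Suppose that $u\in W^{2,q}_{\rm loc}(\cD)$ satisfies $Lu\ge-h$, and that $\limsup u\le m$ at every point of $\partial\cD$.
Then $u\le m+NIh$ in $\cD$.
\end{lemma}

\begin{proof}
Given $x\in\cD$ and $\epsilon>0$, choose a smooth set $\cD'\Subset\cD$ that contains $x$ and the compact set $\{u\ge m+\epsilon\}$.
Formula \eqref{rep} for $L_n$ in $\cD'$ and Theorem \ref{thm_green} give
\[
u(x)\le m+\epsilon+NIh(x)+NI\bigl(\abs{L_nu-Lu}1_{\cD'}\bigr)(x).
\]
The last term tends to zero by \eqref{conv} and \eqref{holder}.
\end{proof}

Let $\cD$ be a smooth set.
By (C3), $L:W^{2,q}(\cD)\cap W^{1,q}_0(\cD)\to L^q(\cD)$ is a compact perturbation of an isomorphism.
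It is injective by Lemma \ref{lem_max}, so it is an isomorphism.
We denote the inverse of $-L$ by $\cG_{\cD}$.
Let $G_n$ be the Green's function of $L_n$ in $\cD$.
Applying \eqref{rep} for $L_n$ to $u=\cG_{\cD}h$, and using Theorem \ref{thm_green}, \eqref{conv}, and \eqref{holder} as before, we get
\begin{equation}\label{limit}
\cG_{\cD}h(x)=\lim_{n\to\infty}\int_{\cD}G_n(x,y)h(y)\,dy.
\end{equation}
Thus for $h\ge0$ we have $\cG_{\cD}h\ge0$ and
\begin{equation}\label{twosided}
N^{-1}Ih-N\dist(\supp h,\partial\cD)^{2-d}\norm{h}_{L^1}\le\cG_{\cD}h\le NIh .
\end{equation}
For the indicator function $h$ of a small ball $B_s(x)$, the value $Ih(x)$ is a multiple of $s^2$, while $\norm{h}_{L^1}$ is a multiple of $s^d$.
Hence \eqref{twosided} also shows that $\cG_{\cD}1>0$ in $\cD$.

\begin{lemma}\label{lem_compact}
Let $\cD\subset\cB'$ be open and $h\in L^q(\cD)$.
Every locally uniformly bounded sequence of solutions of $Lu=-h$ in $W^{2,q}_{\rm loc}(\cD)$ has a subsequence that converges locally uniformly to such a solution.
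\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(\cD)$.
For a member $u$ of the sequence, put $X=\norm{\varphi Du}_{L^{2q}}$ and $Y=\norm{\varphi^2D^2u}_{L^q}$.
The identity $\varphi^2u=-\cG_{\cB'}L(\varphi^2u)$ gives $Y\le C(1+X)$.
One integration by parts in $\int\varphi^{2q}\abs{Du}^{2q}$ gives $X^2\le C(X+Y)$.
Here $C$ may depend on $L$, $\varphi$, $h$, and the bound for the sequence on $\supp\varphi$.
So the sequence is bounded in $W^{2,q}_{\rm loc}(\cD)$, and a weakly convergent subsequence has the required properties.
\end{proof}

Following Wiener, we exhaust $\Omega$ by smooth sets $\Omega_1\Subset\Omega_2\Subset\cdots\Subset\Omega$.
For $0\le h\in L^q(\Omega)$, the functions $\cG_{\Omega_j}h$ increase with $j$ by Lemma \ref{lem_max}.
By \eqref{twosided} and Lemma \ref{lem_compact}, their limit $\cG_\Omega h$ belongs to $W^{2,q}_{\rm loc}(\Omega)$ and satisfies
\[
L\cG_\Omega h=-h,\qquad 0\le\cG_\Omega h\le NIh .
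\]
We extend $\cG_\Omega$ to $L^q(\Omega)$ by linearity.

\subsection{Perron's solution}

Let $B\Subset\Omega$ be a ball and $x\in B$.
For $u\in W^{2,q}(B)$, the function $u+\cG_BLu$ solves $Lw=0$ and equals $u$ on $\partial B$.
By Lemma \ref{lem_max}, its value at $x$ is a positive linear functional of $u|_{\partial B}$, of norm at most one.
This functional is given by a measure $\omega_B^x$ on $\partial B$ of mass at most one, the $L$-harmonic measure.
Thus
\begin{equation}\label{mean}
u(x)=\int_{\partial B}u\,d\omega_B^x-\cG_BLu(x),\qquad u\in W^{2,q}(B).
\end{equation}

\begin{definition}\label{def_reg}
An \emph{$L$-subsolution} is an upper semicontinuous function $w:\Omega\to[-\infty,\infty)$, not identically $-\infty$ on any component, such that $w(x)\le\int_{\partial B}w\,d\omega_B^x$ for all balls $B\Subset\Omega$ and all $x\in B$.
For $f\in C(\partial\Omega)$, let $\underline H_f$ be the supremum of all $L$-subsolutions $w$ with $\limsup w\le f$ at every point of $\partial\Omega$.
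A point $x_0\in\partial\Omega$ is \emph{regular for $L$} if $\underline H_f(x)\to f(x_0)$ as $\Omega\ni x\to x_0$, for every $f\in C(\partial\Omega)$.
\end{definition}

\begin{remark}
This is the definition in \cite{DKK} when $c=0$.
For general $c$, that paper passes to the operator $\zeta^{-1}L(\zeta\,\cdot\,)$, where $\zeta>0$ solves $L\zeta=0$ in $\cB$.
Division by $\zeta$ maps the $L$-subsolutions onto the subsolutions of that operator, so the regular points are the same.
\end{remark}

The next lemma is all that we need from Perron's method.

\begin{lemma}\label{lem_perron}
Let $f\in C(\partial\Omega)$ and $v\in W^{2,q}_{\rm loc}(\Omega)$.
\begin{enumerate}
\item[(a)] If $Lv\ge0$ and $\limsup v\le f$ on $\partial\Omega$, then $v\le\underline H_f$.
\item[(b)] If $Lv\le0$ and $\liminf v\ge f$ on $\partial\Omega$, then $\underline H_f\le v$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $v$ is an $L$-subsolution by \eqref{mean}.
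For (b), let $w$ be admissible in the definition of $\underline H_f$, and put $\phi=w-v-\epsilon\cG_{\cB'}1$ with $\epsilon>0$.
If $\phi$ is positive somewhere, it attains a positive maximum at some $x\in\Omega$.
For a ball $B\Subset\Omega$ containing $x$, formula \eqref{mean} then gives the contradiction
\[
\phi(x)\le\int_{\partial B}\phi\,d\omega_B^x-\epsilon\cG_B1(x)<\phi(x).
\]
Hence $\phi\le0$, and letting $\epsilon\to0$ gives $w\le v$.
\end{proof}

\section{Regular points}\label{sec_reg}

Fix $x_0\in\partial\Omega$, and write $B_r=B_r(x_0)$ and $E_r=\overline B_r\setminus\Omega$.
For an integer $k\ge2/r$, let $\mu_{r,k}$ be the convolution of $\eta_{1/(2k)}$ with the equilibrium measure of $\{x:\dist(x,E_r)\le1/k\}$.
This is a smooth nonnegative function, supported in $B_{2r}$ and within distance $2/k$ of $E_r$.
By (C4),
\begin{equation}\label{mu}
I\mu_{r,k}\le1\ \text{ in }\bR^d,\qquad I\mu_{r,k}=1\ \text{ on }E_r,\qquad \norm{\mu_{r,k}}_{L^1}\le(2r)^{d-2};
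\end{equation}
the last inequality is a consequence of the first one at $x_0$.
Put
\[
U_r=\liminf_{k\to\infty}I\mu_{r,k},\qquad
\gamma=\liminf_{r\to0}\,\liminf_{\Omega\ni x\to x_0}U_r(x).
\]
The number $\gamma$ depends on $\Omega$ and $x_0$, but not on $L$.

\begin{theorem}\label{thm_crit}
The following are equivalent.
\begin{enumerate}
\item[(i)] The point $x_0$ is regular for $L$.
\item[(ii)] $\gamma>0$.
\item[(iii)] For every $h\in L^q(\Omega)$, we have $\cG_\Omega h(x)\to0$ as $\Omega\ni x\to x_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For small $r$, let $v=v_{r,k}=N^{-1}\cG_{\cB'}\mu_{r,k}$.
Then $v\ge0$ and $Lv=-N^{-1}\mu_{r,k}\le0$.
By \eqref{twosided} and \eqref{mu},
\begin{equation}\label{v}
N^{-2}I\mu_{r,k}-C_2r^{d-2}\le v\le I\mu_{r,k}\le1\quad\text{in }\cB',
\end{equation}
where $C_2$ depends only on $d$ and $\dist(x_0,\partial\cB')$.

\smallskip\noindent
(i) $\Rightarrow$ (ii).
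Let $f(x)=(1-\abs{x-x_0}/r)_+$.
For small $r$, \eqref{mu} and \eqref{v} show that $2N^2v\ge1$ on $E_r$, and so $2N^2v\ge f$ on $\partial\Omega$.
Lemma \ref{lem_perron}(b) gives $\underline H_f\le2N^2I\mu_{r,k}$ for every $k$.
Thus $\underline H_f\le2N^2U_r$.
Since $\underline H_f$ tends to $1$ at $x_0$, we get $\gamma\ge1/(2N^2)$.

\smallskip\noindent
(ii) $\Rightarrow$ (iii).
We may assume that $h\ge0$. Put
\[
m_\rho=\sup_{\Omega\cap\overline B_\rho}\cG_\Omega h,\qquad
m=\lim_{\rho\to0}m_\rho=\limsup_{\Omega\ni x\to x_0}\cG_\Omega h(x)<\infty.
\]
Let $4r<\rho$, fix $j$, and take $k$ so large that $\mu_{r,k}=0$ in $\Omega_j$.
Then $w=\cG_{\Omega_j}h+m_\rho v$ satisfies $Lw=-h$ in $\Omega_j\cap B_\rho$.
On $\partial\Omega_j$ we have $w=m_\rho v\le m_\rho$.
On $\Omega_j\cap\partial B_\rho$ we have $\cG_{\Omega_j}h\le m_\rho$ and, by \eqref{mu}, $v\le I\mu_{r,k}\le(4r/\rho)^{d-2}$.
Lemma \ref{lem_max} and \eqref{holder} therefore give
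\[
w\le m_\rho\bigl(1+(4r/\rho)^{d-2}\bigr)+C\rho^{2-d/q}\norm{h}_{L^q}\quad\text{in }\Omega_j\cap B_\rho.
\]
We insert the lower bound from \eqref{v}, and let $k\to\infty$ and then $j\to\infty$.
In $\Omega\cap B_\rho$, this yields
\[
\cG_\Omega h+m_\rho N^{-2}U_r\le m_\rho\bigl(1+(4r/\rho)^{d-2}+C_2r^{d-2}\bigr)+C\rho^{2-d/q}\norm{h}_{L^q}.
\]
Now take the upper limit as $x\to x_0$, then let $r\to0$, and finally let $\rho\to0$.
The result is $m+mN^{-2}\gamma\le m$.
As $\gamma>0$, we conclude that $m=0$.

\smallskip\noindent
(iii) $\Rightarrow$ (i).
Given $f\in C(\partial\Omega)$ and $\epsilon>0$, choose a polynomial $g$ with $\abs{f-g}\le\epsilon$ on $\partial\Omega$.
The function $\psi=\epsilon+\cG_\Omega\abs{Lg}$ satisfies $\psi\ge\epsilon$ and, because $c\le0$, also $L\psi\le-\abs{Lg}$.
By Lemma \ref{lem_perron},
\[
g-\psi\le\underline H_f\le g+\psi.
\]
Since $\psi$ tends to $\epsilon$ at $x_0$, we obtain $\limsup_{\Omega\ni x\to x_0}\abs{\underline H_f(x)-f(x_0)}\le2\epsilon$.
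\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Theorem \ref{thm_crit} applies both to $L$ and to the Laplacian, and condition (ii) is the same for the two operators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Uniqueness follows from Lemma \ref{lem_max}.
By Theorems \ref{thmA} and \ref{thm_crit}, property (iii) holds at every point of $\partial\Omega$.
So for a polynomial $g$, the function $g+\cG_\Omega Lg$ solves the problem with boundary data $g$.
Let a sequence of polynomials converge to $f$ uniformly on $\partial\Omega$.
The corresponding solutions converge in $C(\overline\Omega)$ by Lemma \ref{lem_max}, and their limit solves the equation by Lemma \ref{lem_compact}.
\end{proof}

\section{Green's function in regular domains}\label{sec_dom}

\begin{definition}\label{def_green}
A \emph{Green's function} for $L$ in a regular domain $\Omega$ is a function $G_\Omega(x,y)$ of $x\ne y$ in $\Omega$, continuous in each variable, with the following properties.
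\begin{enumerate}
\item[(a)] For every $h\in L^q(\Omega)$, the integral $\int_\Omega G_\Omega(\cdot,y)h(y)\,dy$ is the solution in $W^{2,q}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ of $Lu=-h$ with $u=0$ on $\partial\Omega$.
\item[(b)] For every $y\in\Omega$, the function $G_\Omega(\cdot,y)$ solves $Lu=0$ in $\Omega\setminus\{y\}$ and tends to zero at $\partial\Omega$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorems \ref{thmA} and \ref{thm_crit} and Lemma \ref{lem_max}, the solution in (a) is $\cG_\Omega h$.
Property (a) and continuity in $y$ determine $G_\Omega$, so only existence and the bound are at issue.

Let $G=G_{j,n}$ be the Green's function of $L_n$ in $\Omega_j$, and let $x\neq y_0$ be points of $\Omega_j$.
We first show that $G(x,\cdot)$ is continuous at $y_0$, uniformly in $n$ and in large $j$.
Given $\epsilon>0$, take $r$ from Lemma \ref{lem_error}, and decrease it so that $B_r(y_0)\subset\Omega_j\setminus\{x\}$.
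For $\abs{y-y_0}<r/4$, subtract the identities \eqref{levi} at $y$ and at $y_0$.
By Theorem \ref{thm_green} and Lemma \ref{lem_error}, the two integrals over $B_{r/2}(y_0)$ contribute at most $C\epsilon\abs{x-y_0}^{2-d}$.
For $s\ge r/4$, each derivative of the mollified matrix with respect to $(s,y)$ is bounded in terms of $r$, $d$, and $\lambda$.
Hence, outside $B_{r/2}(y_0)$, the function $P_y-P_{y_0}$ and its first two derivatives are bounded by $C_r\abs{y-y_0}$.
The maximum principle and \eqref{far} now bound the remaining terms, and
\[
\abs{G(x,y)-G(x,y_0)}\le C\epsilon\abs{x-y_0}^{2-d}+C_r\abs{y-y_0},
\]
where $C_r$ depends only on $r$ and the data.

Fix $x\in\Omega$, and let $n\to\infty$ and then $j\to\infty$ along subsequences.
By the Arzel\`a--Ascoli theorem, $G_{j,n}(x,\cdot)$ converges to a function $G_\Omega(x,\cdot)$ that is continuous in $\Omega\setminus\{x\}$.
Theorem \ref{thm_green} gives
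\[
0\le G_\Omega(x,y)\le N\abs{x-y}^{2-d}.
\]
Property (a) follows from \eqref{limit} and dominated convergence.

Finally, fix $y\in\Omega$ and put $u_s=\cG_\Omega[\eta_s(\cdot-y)]$.
As $s\to0$, we have $u_s\to G_\Omega(\cdot,y)$ pointwise in $\Omega\setminus\{y\}$.
Let $B_\delta(y)\Subset\Omega$.
For $s<\delta/2$, the functions $u_s$ solve $Lu=0$ in $\Omega\setminus\overline B_{\delta/2}(y)$ and are uniformly bounded outside $B_\delta(y)$.
Since $\delta$ is arbitrary, Lemma \ref{lem_compact} shows that $G_\Omega(\cdot,y)$ is a continuous solution in $\Omega\setminus\{y\}$.
The function $\cG_\Omega1$ has a positive minimum on $\partial B_\delta(y)$, and $u_s$ vanishes on $\partial\Omega$.
So Lemma \ref{lem_max} gives $u_s\le C_\delta\,\cG_\Omega1$ in $\Omega\setminus B_\delta(y)$, with $C_\delta$ independent of $s$.
The same bound holds for $G_\Omega(\cdot,y)$, which therefore tends to zero at $\partial\Omega$.
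This proves (b).
\end{proof}

\end{document}
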